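\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\title{Color Identities of QCD Amplitudes with Quarks\\ at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the linear identities that color algebra imposes on QCD partial amplitudes with external quarks. The identities found numerically for two-loop five-parton scattering are shown to express the pseudoreality of $SU(2)$, and we extend them to every loop order and multiplicity. A second family generalizes Furry's theorem. We prove that there are no other color identities for one quark pair and any number of gluons, at every order $L$ and every power $N_f^f$. The same holds for two quark pairs and any positive number of gluons when $L-f\ge2$. For $k$ quark pairs it holds when $L-f\ge 6k+4$, with one further family if there are no external gluons. For the two five-parton processes with quarks we obtain the complete list at every $L$ and $f$.
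\end{abstract}

\section{Introduction}

Precise predictions for jet production at the LHC require multi-loop amplitudes beyond leading color. The two-loop five-parton amplitudes are known in full color \cite{Agarwal,DIKS,DIS}, as reviewed in \cite{DL}, and work on six partons has begun \cite{Six}. The number of partial amplitudes grows quickly with the loop order and the multiplicity. It is therefore useful to know how many are independent, and which exact relations can be used to check them.

For gluons, all-loop relations with up to six legs were derived by Naculich and by Edison and Naculich \cite{Naculich,EN}, under an assumption on how higher-loop color factors are generated. Two-loop relations with more legs were studied by Dunbar \cite{Dunbar}. With quarks, decompositions into primitive amplitudes are available through one loop \cite{IO,RW,Schuster}, and can be organized by unitarity \cite{OP}. Bases of color tensors for a fixed gauge group are constructed in \cite{BPV}. They address a different question from the one studied here, in which the powers of $N_c$ and $N_f$ are separated.

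The closest earlier result is due to De Laurentis, Ita and Sotnikov \cite{DIS}. From finite-field evaluations they found three identities among the two-loop four-quark one-gluon partial amplitudes at order $N_f^0$, and three at order $N_f^1$. The one displayed in \cite{DL} is
\begin{multline}\label{eq:known}
\big[32A_d^{(2),(2,0)}+8A_d^{(2),(0,0)}+2A_d^{(2),(-2,0)}+16A_s^{(2),(1,0)}\\
+4A_s^{(2),(-1,0)}+A_s^{(2),(-3,0)}\big](1,2,3,4,5)-\big[\dots\big]_{3\leftrightarrow4}=0 .
\end{multline}
Here $A^{(L),(n_c,n_f)}$ multiplies $N_c^{n_c}N_f^{n_f}$ at $L$ loops. The color structures of $A_d$ and $A_s$ are $\delta_{i_1}^{\bar i_4}(T^{a_5})_{i_3}^{\bar i_2}$ and $\delta_{i_1}^{\bar i_2}(T^{a_5})_{i_3}^{\bar i_4}$. We are not aware of a derivation of these identities, or of an extension beyond two loops or five partons.

We advance on two fronts. First, we derive identities valid at all orders and multiplicities, which contain eq.~\eqref{eq:known}. They follow from classical facts, namely Furry's theorem \cite{Furry} and the pseudoreality of $SU(2)$. Second, and this is the main result, we prove that they are complete in the cases of table~\ref{tab:status}. The proof is constructive: we exhibit Feynman diagrams whose color factors span everything that the identities allow.

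\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Process & Found numerically in \cite{DIS} & Classified here\\
\midrule
$q\bar q+3g$ and $q\bar qQ\bar Q+g$ & $L=2$ & all $L$ and $f$\\
$q\bar q+m$ gluons, any $m\ge1$ & & all $L$ and $f$\\
$q\bar qQ\bar Q+m$ gluons, any $m\ge1$ & & $L-f\ge2$\\
$k$ quark pairs $+\,m$ gluons, any $m\ge0$ & & $L-f\ge6k+4$\\
\bottomrule
\end{tabular}
\caption{Color identities with external quarks, at $L$ loops and order $N_f^f$.}
\label{tab:status}
\end{table}

\section{Scattering Amplitudes and Color Identities}

We consider $k\ge1$ open quark lines of distinct flavors and $m$ external gluons, with $m\ge1$ if $k=1$. We fix the loop order $L$ and the number $f$ of closed quark loops, and set
\[
\ell=L-f,\qquad N=N_c,\qquad y=1/N,\qquad x=1/N^2,\qquad (n)_+=\max(n,0).
\]
The generators obey $\tr(T^aT^{a'})=\delta^{aa'}$. We often write $a$ for $T^a$, and $d^{auv}=\tr(a\{u,v\})$. For a word $w=a_1\cdots a_n$ in the generators, let $Sw=(-1)^na_n\cdots a_1$.

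\paragraph{Color decomposition}
Equation~\eqref{eq:known} compares amplitudes in which a quark and its antiquark are exchanged. Up to a conventional overall sign, this exchange replaces $T^a$ by $-(T^a)^{\mathsf T}$ on that line and leaves the kinematic factor of each diagram unchanged. We therefore give each line an orientation $o_i=\pm$. The color factor of a diagram becomes a vector, with one component in each \emph{sector} $o=(o_1,\dots,o_k)$. Closed loops are summed over both orientations.

A tensor $b$ of the trace basis consists of a sector, $k$ strings of generators, and $t$ traces of length at least two. Joining the two ends of each quark line closes the strings into $c$ index loops, which we call \emph{cycles}. Cycles and traces are collectively called \emph{boundaries}. We normalize
\[
\hat b=N^{1-c-t}\,b .
\]
To \emph{reverse} a boundary means to invert its index flow and multiply by $-1$ for each gluon on it. This sends $\tr w$ to $\tr Sw$. For a cycle it also flips the orientations of the lines that the cycle visits. Reversals commute, and their product is charge conjugation $C$. Color factors are $C$-invariant, and we usually specify $C$-invariant vectors by their components with $o_1=+$.

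\paragraph{Partial amplitudes}
Three-gluon vertices next to a quark line can be replaced by commutators. Every color factor is thus a combination of \emph{chord diagrams}, in which all gluons end on quark lines \cite{BN}. Regard the $k$ lines and $f$ closed loops as vertices, and the $k+f-1+\ell$ internal gluons, or chords, as edges. This gives a connected graph with $\ell$ independent loops. The Fierz identity splits each chord into a $U(N)$ edge and a $U(1)$ edge of weight $-y$. Each end of a chord also carries the sign of the orientation of its line. The $U(N)$ edges form a ribbon graph, to which the usual counting applies \cite{tHooft}.

\begin{lemma}\label{lem:count}
Every color factor has the form $N^\ell\sum_bp_b(x)\,\hat b$, where $p_b$ is a polynomial with $\deg p_b\le\ell-(t-f)_+$. The coefficient of $x^0$ comes from planar ribbon graphs whose components are joined into a tree by the $U(1)$ edges. The coefficient of $x^\ell$ comes from ribbon graphs that are forests.
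\end{lemma}

\begin{proof}
Consider a term with $s$ edges of $U(1)$ type. Let its ribbon graph have $\kappa\le s+1$ components, total genus $g$, and $e$ empty faces. It has $\beta=\ell-(s+1-\kappa)$ independent loops, and Euler's formula reads $c+t+e=\kappa+\beta-2g$. The power of $N$ is therefore
\[
e-s=\ell+1-c-t-2\delta,\qquad \delta=g+(s+1-\kappa)=\ell-\beta+g .
\]
Each component has a face, and $\kappa\le c+f$, so $\beta-2g\ge(t-f)_+$. Hence $0\le\delta\le\ell-(t-f)_+$. Moreover $\delta=0$ means $g=0$ and $\kappa=s+1$, while $\delta=\ell$ means $\beta=0$.
\end{proof}

Let $F_\ell$ be the rational vector space of all $C$-invariant vectors $\sum p_b\hat b$ obeying this degree bound. Its coordinates, the coefficients of the $p_b$, label the partial amplitudes. Let $M_\ell\subset F_\ell$ be the span of the color factors of all connected diagrams, divided by $N^\ell$. The dependence on $k,m,f$ is implicit. A \emph{color identity} is a linear form on $F_\ell$ that vanishes on $M_\ell$. These are exactly the relations that hold whatever the kinematic factors of the diagrams, and in particular for all helicities and quark masses.

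\paragraph{Color identities}
Every element of $M_\ell$ satisfies the following conditions.
\begin{itemize}
\item \emph{Furry identities.} If $\ell<c+t-1$, the coefficient $p_b(0)$ vanishes after symmetrization over the reversals of all $c+t$ boundaries of $b$.
\item \emph{$SU(2)$ identities.} Evaluated in $SU(2)$, all sectors give the same tensor, once the doublet is identified with its conjugate by $\varepsilon^{ij}$.
\item \emph{$SU(1)$ identities.} If $m=0$, every sector vanishes when evaluated at $N=1$.
\end{itemize}
The second condition holds because $-(T^a)^{\mathsf T}=\varepsilon T^a\varepsilon^{-1}$ in $SU(2)$. The third holds because a chord vanishes at $N=1$.

For the first, a term without $U(1)$ edges has at most $\ell+1$ faces. By Lemma~\ref{lem:count}, every term contributing to $p_b(0)$ is therefore a tree of at least two components. For each set of $U(1)$ edges, choose a leaf of this tree and flip all lines and loops in it. This reverses the boundaries of the leaf, and gives an extra minus sign from its single $U(1)$ edge. The terms thus cancel in pairs after symmetrization.

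There is one Furry identity for each orbit under reversals of basis tensors with $\ell+1<c+t$ and $t\le\ell+f$. For $\ell\ge1$ there are $(2^{k-1}-1)I_{k,m}$ further independent $SU(2)$ identities, where
\begin{equation}\label{eq:inv}
I_{k,m}=\sum_{j=0}^m(-1)^{m-j}\binom mj\,\frac1{k+j+1}\binom{2k+2j}{k+j}
\end{equation}
counts the $SU(2)$ invariants of $2k$ doublets and $m$ triplets. Indeed, $\tr w=w+Sw$ in $SU(2)$, so these invariants are spanned by basis tensors with $t=0$. Their multiples by $x$ are not constrained by the Furry identities.

Let $G_\ell\subset F_\ell$ be the subspace defined by the three families. We have shown $M_\ell\subset G_\ell$, and our main result is the converse.

\begin{theorem}\label{thm:main}
For every $f\ge0$, one has $M_\ell=G_\ell$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k=1$, any $m\ge1$ and any $\ell\ge0$;
\item[(ii)] $k=2$, any $m\ge1$ and $\ell\ge2$;
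\item[(iii)] any $k\ge2$, any $m\ge0$ and $\ell\ge6k+4$.
\end{enumerate}
\end{theorem}

\paragraph{Elementary operations}
All constructions below rest on the Fierz identity in the form $T^uwT^u=\tr w-yw$. It yields three operations.
\begin{itemize}
\item[(O1)] A chord across one vertex multiplies a diagram by $-y$, and a chord across none multiplies it by $N-y$. Hence $M_\ell+xM_\ell\subset M_{\ell+1}$. A quark bubble on a gluon line raises $f$ at fixed $\ell$, so unused closed loops can always be supplied as bubbles.
\item[(O2)] Since $\tr w=T^uwT^u+yw$, and the factor $y$ is supplied by (O1), any line can \emph{emit} the trace of a nonempty word at the cost of one chord. The line is otherwise unchanged. If it is flipped, it emits $\tr Sw$.
\item[(O3)] Let $X\in M_\ell$ and $X'\in M_{\ell'}$ involve disjoint sets of partons, and let $X$ have an external gluon. Then $XX'\in M_{\ell+\ell'+1}$. To see this, let a line of $X'$ emit $\tr(aa')=\delta^{aa'}$ and pass the gluon through it.
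\end{itemize}
We also need the chord $K=T_1^uT_2^u$ between two lines. Let $\sigma=o_1o_2$. Then $K=P-y$ for $\sigma=+$ and $K=y-E$ for $\sigma=-$, where $P$ is the swap and $E$ the contraction of the two lines. From $P^2=1$ and $E^2=NE$ one finds
\begin{equation}\label{eq:K2}
K^2=\tfrac N2\,(W-K),\qquad W=(1-4x)\,\sigma K+2(1-x)\,y .
\end{equation}
Thus $K\in M_0$ and $W\in M_1$. The four normalized two-line basis tensors are $P$, $E$ and $y(1\pm\sigma)/2$. They span the same space as $K,\sigma K,y,\sigma y$.

\section{Five-Parton Scattering}

The process $q\bar q+3g$ is covered by Theorem~\ref{thm:main}(i), proved in the next section. Here we treat $k=2$, $m=1$, which is also the seed for part (ii).

\paragraph{Color basis}
Let $a_i$ denote the external gluon attached to line $i$, and define
\[
\Phi=[a_1,K]=-[a_2,K],\qquad D=\{a_1,K\}-2ya_2=d^{auv}T_1^uT_2^v .
\]
Then $\sigma D=\{a_2,K\}-2ya_1$. After a constant change of basis, an element of $F_\ell$ reads
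\begin{equation}\label{eq:five}
q\,\Phi+q'\sigma\Phi+\big(p_1D+p_2\,ya_2+p_3\,\sigma ya_1\big)+\big(p_1'\sigma D+p_2'\,ya_1+p_3'\,\sigma ya_2\big),
\end{equation}
with eight polynomials of degree at most $\ell$. Exchanging the two lines exchanges the triples $p$ and $p'$. In $SU(2)$, $D$ vanishes and $\Phi,a_1,a_2$ are independent. The $SU(2)$ identities are therefore
\begin{equation}\label{eq:su2five}
q'(\tfrac14)=p_3(\tfrac14)=p_3'(\tfrac14)=0 .
\end{equation}
The Furry identities apply only at $\ell=0$.

To recover eq.~\eqref{eq:known}, note that $A_d(1,2,3,4,5)$ multiplies $Pa_1$ and $A_s(1,2,3,4,5)$ multiplies $a_2$. In $SU(2)$ one has $2Pa_1=a_1+a_2-\Phi$ and $2a_1P=a_1+a_2+\Phi$. The coefficient of $a_2$ minus that of $\Phi$ is thus $A_d+A_s$, and it must agree in the two sectors. With the sign convention of \cite{DIS} for exchanging fermion labels, this gives, for every $L$ and $f$,
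\begin{equation}\label{eq:allloop}
\sum_{n}2^{n}\big[A_d^{(L),(n,f)}+A_s^{(L),(n,f)}\big](1,2,3,4,5)-\big[\dots\big]_{3\leftrightarrow4}=0 .
\end{equation}
Equation~\eqref{eq:known} is eight times the case $L=2$, $f=0$. The two-loop ultraviolet and infrared subtractions only use (O1) and insertions of $\mathbf T_i\cdot\mathbf T_j$, so the identity also holds for the finite remainders of \cite{DIS}.

\begin{theorem}\label{thm:five}
Let $k=2$ and $m=1$. For every $f$, the space $M_0$ is spanned by $\Phi$, $D+2ya_2$ and $\sigma D+2ya_1$. For $\ell=1$ and $f=0$, the color identities are generated by eq.~\eqref{eq:su2five} and the vanishing of the coefficient of $x$ in
\begin{equation}\label{eq:lambda}
4p_1-2p_2-p_3\qquad\text{and}\qquad 4p_1'-2p_2'-p_3' .
\end{equation}
In all remaining cases they are generated by eq.~\eqref{eq:su2five} alone, and $\dim M_\ell=8\ell+5$.
\end{theorem}

\begin{proof}
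At tree level the chord diagrams are $a_iK$ and $Ka_i$, which span the three stated vectors. At $\ell=0$ with $f>0$, a closed loop that does not give zero has two or three legs. Summed over orientations it is a Kronecker delta or a structure constant, so nothing new arises.

At $\ell=1$, (O1) gives $\Phi$, $x\Phi$, $p=(1,2,0)$ and $p=(x,2x,0)$. Applying (O2) to line 1 of $a_1K$ gives $p=(0,1,0)$. From $[a_1,W]$ we get $(1-4x)\sigma\Phi$, and from $\{a_2,W\}$ we get $p=(1-4x,\,4-4x,\,2-8x)$. Together with their mirror images these are $11$ independent vectors in the $13$-dimensional space $G_1$. Let $\lambda,\lambda'$ be the coefficients of $x^\ell$ in the two expressions \eqref{eq:lambda}. Both vanish on these $11$ vectors.

Now take $f=0$ and a diagram with the gluon on line 1 and $r$ chords between the two lines. By Lemma~\ref{lem:count}, the coefficient of $x^\ell$ comes from terms in which at most one of these $r$ chords, and no other chord, is the $U(N)$ edge $K+\sigma y$. Up to a sign and a multiple of $\sigma^{r-1}\Phi$, it equals
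\[
\sigma^{r-1}\big[\tfrac r2D+r\,ya_2+(r-1)\,\sigma ya_1\big].
\]
For odd $r$ this gives $\lambda=\pm(r-1)$ and $\lambda'=0$. For even $r$ it gives $\lambda=0$ and $\lambda'=\pm(r-2)$. At $\ell=1$ we have $r\le2$, which settles the case $\ell=1$, $f=0$.

At $\ell=2$, the space $M_1+xM_1$ has dimension $19$, because it arises from three generators of degree zero and five of degree one that are independent over $\mathbb Q[x]$. It is annihilated by $\lambda$ and $\lambda'$. A diagram with $r=3$ and its mirror image supply the remaining two of the $21$ dimensions of $G_2$.

For $\ell=1$ and $f\ge1$, put the gluon on a closed loop joined by two chords to line 1 and by one chord to line 2. The nonzero forest terms have one $U(N)$ edge to line 1, one to line 2, or one to each. Summed over the orientations of the loop, they give
\[
4\sigma y^2a_1+2y^2a_2-2y\{a_1,K+\sigma y\}=-2y\,(D+ya_2).
\]
So $\lambda\neq0=\lambda'$, and this diagram and its mirror image complete $G_1$. Finally, $G_{\ell+1}=G_\ell+xG_\ell$ for $\ell\ge1$, and (O1) gives all higher orders.
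\end{proof}

\section{Two and Four Quarks at Any Multiplicity}

Call one basis tensor \emph{lower} than another if it has fewer traces, or as many traces and fewer cycles. To prove $G_\ell\subset M_\ell$, we take $X\in G_\ell$ and subtract elements of $M_\ell$ that cancel its highest terms. The difference stays in $G_\ell$, so the step can be repeated.

\paragraph{Multi-trace terms}
Decompose the $C$-invariant span of the reversals of $\hat b$ into simultaneous eigenvectors $B$ of the reversals. Each boundary of $B$ is even or odd, and the number of odd boundaries is even. The Furry identities constrain only those $B$ whose boundaries are all even.

\begin{lemma}\label{lem:traces}
Let $b$ have $t\ge1$ traces and $c$ cycles, $j$ of which visit more than one line. Suppose that $t>j$ or $c=1$, and put $n=\max(t-f,j)$. Modulo lower tensors:
\begin{enumerate}
\item[(a)] $B\in M_n$ if some boundary is odd;
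\item[(b)] $xB\in M_{n+1}$ if all boundaries are even;
\item[(c)] $B\in M_{c+t-1}$ if all boundaries are even, and here the lower terms have fewer traces.
\end{enumerate}
Hence, modulo lower tensors, $M_\ell$ contains every $p(x)B$ with $\deg p\le\ell-n$ that obeys the Furry identities.
\end{lemma}

\begin{proof}
We first build one \emph{block} for each cycle. A cycle through one line is that line with its gluons attached. For a cycle through several lines, join these lines into a ring of chords, in the order of the cycle. Each line then has two corners, one of which contains its ends. Put the gluons of the cycle in the corners containing ends, and the gluons of one trace in one of the other corners.

If any chord of the ring is a $U(1)$ edge, no trace survives. Otherwise the ring has two faces, and the trace survives only if all ends lie on the same face. This happens in exactly one sector up to $C$, and we attach the chords so that it is the sector of $b$.

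Next, put $t-n\le f$ of the traces on closed loops, one on each, and count these loops as blocks too. The remaining $n-j$ traces are emitted by any of the blocks, using (O2). The blocks have $\ell=n$ in total. Up to terms with fewer traces, each block equals the product of its boundaries plus the total reversal of that product. Call a block odd if it contains an odd number of odd boundaries of $B$.

We now join the blocks by chords. All joining chords of a block are attached at a single point of its cycle or closed loop, so they can merge boundaries but cannot split them. A merger produces lower tensors. If all joining chords are $U(1)$ edges, the two terms of a block acquire a relative sign $-1$ for each chord end on it. The direction of each trace can be chosen freely. Linear combinations therefore produce $B$, provided that exactly the odd blocks carry an odd number of chord ends.

(a) If there is only one block, we are done. Otherwise we can arrange that some block is odd. If no trace is odd, some cycle is odd and there is nothing to arrange. If a trace is odd, put it on a closed loop when $t>n$. When $t=n$ we have $c\ge2$ and $n>j$. We then let the odd trace be emitted by the first or by the second block, and one of these choices leaves an odd block.

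The number of odd blocks is now even and positive. Draw a path from one odd block through all even blocks to another odd block, and attach each remaining odd block to the first. This tree has the required parities and does not increase $\ell$. Any $U(N)$ edge in it merges two boundaries, so we obtain $B\in M_n$.

(c) Use no closed loops for the traces. The $c$ blocks then have $\ell=t$ in total, and we multiply them using (O3).

(b) With three or more blocks, join them into one closed chain. The term with only $U(1)$ edges gives $xB$. Every other term merges two boundaries: even with only $U(N)$ edges, three or more boundaries are distributed over two faces. With two blocks, join them by $W$, which equals $(1+2x)y$ up to the merging terms $P$ and $E$. This gives $(1+2x)B\in M_{n+1}$. Here $n+1=c+t-1$, so (c) removes the constant term. With one block, $n=c+t-1$ and (b) follows from (c) and (O1).

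The last assertion follows from (O1).
\end{proof}

\paragraph{One quark line}
For $k=1$ we have $c=1$ and $j=0$, so $n=(t-f)_+$. Lemma~\ref{lem:traces} then cancels every term with traces. The terms without traces are tree diagrams times polynomials of degree at most $\ell$, and they are supplied by (O1). This proves Theorem~\ref{thm:main}(i).

\paragraph{Tensors that vanish in $SU(2)$}
For two or more lines we need to know which combinations of basis tensors vanish in $SU(2)$. By relabeling the ends of the lines, it is enough to consider the sector $o=(+,\dots,+)$. There the tensors without traces are products of words $w_i$ on the lines and permutations of the lines. Let $\Lambda=1-P_{12}$, and let $\mathcal A$ be the antisymmetrizer of three indices.

We use the second fundamental theorem of invariant theory \cite{Procesi,Razmyslov}. It states that a combination of permutations vanishes on $(\mathbb C^2)^{\otimes n}$ if and only if it lies in the two-sided ideal generated by $\mathcal A$.

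\begin{lemma}\label{lem:sft}
Let $k\ge2$. A rational combination of basis tensors without traces that vanishes in $SU(2)$ lies in the two-sided ideal $J$ generated by the $(a_1+a_2)\Lambda$ and, if $k\ge3$, by $\mathcal A$ acting on three lines.
\end{lemma}

\begin{proof}
Work modulo $J$, and let $\zeta_w=w+Sw$. Since $a_1+a_2$ commutes with $\Lambda$, we have
\[
w_2\Lambda=(Sw)_1\Lambda,\qquad \Lambda w_2=\Lambda(Sw)_1 .
\]
The difference $\Delta=(\zeta_w)_1-(\zeta_w)_2$ thus obeys $\Delta\Lambda=\Lambda\Delta=0$. It anticommutes with $P_{12}$, so also $\Delta(1+P_{12})=\Lambda\Delta=0$, and hence $\Delta=0$. Therefore $\zeta_w$ does not depend on the line, and it is central. It is also cyclic, because $\zeta_{aw}-\zeta_{wa}=[a,\zeta_w]$. The substitution $\tr w\mapsto\zeta_w$ is thus well defined, and it respects $\tr1=2$ and $\tr a=0$.

Apply the fundamental theorem to the $k+m$ matrix slots, after replacing each $a$ by $a-\frac12\tr a$, and then set $\tr a=0$. Our combination becomes a sum of tensors in which three indices are antisymmetrized. It remains to show that the substitution sends each of these to zero.

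An index leaving $\mathcal A$ either runs to the end of a line or returns to $\mathcal A$ through a word. As $\mathcal A$ absorbs permutations, we may assume that it returns to its own slot. With $0,1,2$ or $3$ such closed loops, the tensor is a multiple of
\[
\mathcal A,\qquad(\tr w-w_1-w_2)\Lambda,\qquad\chi(w,w'),\qquad\tr\big(\chi(w,w')w''\big),
\]
respectively, where
\begin{equation}\label{eq:chi}
\chi(w,w')=(\tr w-w)(\tr w'-w')-\big(\tr(w'w)-w'w\big).
\end{equation}
The first lies in $J$. The second becomes $((Sw)_1-w_2)\Lambda=0$. The third becomes $Sw\,Sw'-S(w'w)=0$. The fourth has the same image as $\chi(w,w')w''+(Sw'')\chi(Sw,Sw')$, which is again zero.
\end{proof}

\paragraph{Two quark lines}
Let $k=2$, $m\ge1$ and $\ell\ge2$. Lemma~\ref{lem:traces} cancels all terms with $t>f$. For $1\le t\le f$ it cancels all terms with $c=2$, but for $c=1$ it reaches only degree $\ell-1$. In this range we therefore first cancel the coefficients of $x^\ell$, as follows.

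Put each trace on its own closed loop, and join the two lines by one or two chords. If some traces are odd, attach each odd loop to line 1 by one chord, and insert the even loops in series into one of these chords. If all traces are even, place the loops in series along a path that starts and ends on line 1. In either case we may move one end of the series from line 1 to line 2. These diagrams have $\ell\le2$. We attach all chords at a single point of each line and loop, so no term has more than $t$ traces.

By Lemma~\ref{lem:count}, the highest power of $x$ comes from forests. A forest has $t$ traces only if every closed loop is isolated in it. The loops then contribute the traces with the desired parities, and moving the end of the series multiplies the result by $\sigma$. The chords between the two lines contribute $K$ or $-y(y+2\sigma K)$. We thus obtain $K,\sigma K,y,\sigma y$ separately. After attaching the remaining gluons to the ends of the lines and using (O1), we can cancel all coefficients of $x^\ell$ with $t$ traces.

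Next we cancel the terms with $c=2$ by Lemma~\ref{lem:traces}. This does not reintroduce $x^\ell$ at $t$ traces, since the elements (a) and (b) lie in $M_0$ and $M_1$, and (c) has no lower terms with $t$ traces. The lemma then cancels the terms with $c=1$.

We are left with $X\in G_\ell$ without traces. Every such basis tensor is obtained by \emph{dressing} a five-parton tensor, that is, by attaching $m-1$ gluons to the ends of its lines. By Theorem~\ref{thm:five}, $M_\ell$ contains the dressing of every vector \eqref{eq:five} that obeys eq.~\eqref{eq:su2five}. Dressings of $\Phi,D,ya_1,ya_2$, times polynomials, cancel the sector $\sigma=-$ of $X$. The remaining sector then vanishes in $SU(2)$.

In that sector $D=-(a_1+a_2)\Lambda$ at $N=2$. By Lemma~\ref{lem:sft}, dressings of $(1+\sigma)D$ therefore cancel the value of $X$ at $x=\frac14$. What is left is divisible by $1-4x$, and is a sum of dressed vectors that obey eq.~\eqref{eq:su2five}. This proves Theorem~\ref{thm:main}(ii).

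\section{Any Number of Quarks}

We now let $k\ge2$ and $\ell\ge6k+4$, and set
\[
h=(1-x)(1-4x),\qquad H=h^{k-1},\qquad\tau=\lfloor k/2\rfloor .
\]
We first show that any further identity is confined to $N^2=1$ or $4$, and then analyze these two values.

\paragraph{Localization at $N^2=1$ and $4$}
For two lines without gluons, $M_3$ contains $h$ and $xh$ times each of $K,\sigma K,y,\sigma y$. For $K$ this follows from (O1). Applying (O2) to line 1 of $K^2$ gives $(1-x)y\in M_2$, and then $W$ gives $(1-4x)\sigma K\in M_2$. By eq.~\eqref{eq:K2},
\[
yKW=\tfrac12(1-4x)^2K+2x(1-x)K-\tfrac12(1-4x)\sigma K+h\,\sigma y .
\]
The left-hand side lies in $M_2$, so $h\,\sigma y\in M_2$. One more chord gives $xh\,\sigma K\in M_3$. Finally, $x(1-x)W=xh\,\sigma K+2x(1-x)^2y$ gives $x(1-x)^2y\in M_3$. The remaining cases follow from (O1).

Any basis tensor without traces is a product of $k-1$ two-line basis tensors along a spanning tree of the lines, with the gluons suitably attached. To see this, realize each cycle by a star of factors $P$ or $E$, and connect different cycles by factors $y(1\pm\sigma)/2$. We substitute the above elements of $M_3$ for these factors, and generate the traces on line 1 by Theorem~\ref{thm:main}(i). This proves the following statement, for any $\ell$.

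\begin{lemma}\label{lem:H}
A vector $p(x)\hat b\in F_\ell$ lies in $M_\ell$ if $H$ divides $p$ and $\ell\ge t+3k-3$. It also lies in $M_\ell$ if $xH$ divides $p$ and $\ell\ge(t-f)_++3k-2$.
\end{lemma}

\paragraph{Many traces}
At most $\tau$ cycles visit more than one line, so Lemma~\ref{lem:traces} applies whenever $t>\tau$. It reaches all allowed degrees unless $(t-f)_+<j$. In that case it reaches degree $\ell-j\ge2k-2$, and the second part of Lemma~\ref{lem:H} supplies a polynomial of every allowed degree from $2k-1$ upwards. We may therefore assume that $X\in G_\ell$ has at most $\tau$ traces.

\paragraph{Separating the sectors}
All vectors used below have at most $\tau+6$ traces. By Lemma~\ref{lem:H}, we may therefore work over the ring $R=\mathbb Q[x]/(H)$. This ring is spanned by polynomials of degree at most $2k-3$. By (O1), it thus suffices to write $X$ as an $R$-linear combination of elements of $M_{4k+7}$. We call such combinations \emph{available}. Both $x$ and $1-12x$ are units of $R$, and we drop overall powers of $N$.

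Let $Y$ be a basis tensor with at least one gluon and $t'$ traces. There is a $\widetilde Y\in M_{t'+k-1}$ that equals $\hat Y$ in the sector of $Y$, and has $t'$ traces in all other sectors. Indeed, within one sector each factor of the spanning tree above is a constant combination of $K$ and $y$. The former is a chord, the latter is supplied by (O3), and the traces are emitted by (O2).

To remove the other sectors we use the standard identities \cite{MSW}, which in our normalization read
\begin{equation}\label{eq:ddd}
d^{auv}T^uT^v=N(1-4x)\,T^a,\qquad d^{auv}d^{a'vz}d^{a''zu}=N(1-12x)\,d^{aa'a''}.
\end{equation}
Let $Y$ have $m+3$ gluons and $t'\le\tau+4$ traces, and write $d\cdot Y$ for its contraction with $d^{uvz}$ on the three extra gluons. This contraction has at most $t'+2$ traces. By (O2), line $i$ can emit $o_i\,d^{uvz}$. Doing so on line 1 produces $o_1\,d\cdot\widetilde Y$ with four more chords.

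Now replace this $d$ by the triangle of eq.~\eqref{eq:ddd}, with the two new vertices emitted by lines $i$ and $i'$. This costs five chords and multiplies the vector by $o_io_{i'}$ times a unit. At most $\tau$ such replacements produce any product of an even number of the $o_i$. All these vectors have loop degree at most
\[
(\tau+4)+(k-1)+4+5\tau\le4k+7 .
\]
Their $R$-linear combinations project onto any one sector, up to $C$. Hence $d\cdot Y$, placed in a single sector, is available.

\paragraph{Completing the proof}
Suppose first that $m\ge1$. Using the vectors $\widetilde Y$, we cancel one sector of $X$. By the $SU(2)$ identities, every sector then vanishes in $SU(2)$, and we treat the sectors one at a time. Expanding the antisymmetrizer into singlet and adjoint parts gives
\[
\mathcal A=d^{uvz}\,T^u\otimes T^v\otimes T^z-(N-2)\,y\,(K_{12}+K_{13}+K_{23})+(N-1)(N-2)\,y^2 .
\]
At $N=2$, a tensor with three antisymmetrized indices thus has the same expansion in the trace basis as some $d\cdot Y$. The number of traces of $Y$ is the number of closed index loops outside $\mathcal A$, counting those that return to it.

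By eq.~\eqref{eq:chi}, $\chi(a,w)=-a(\tr w-w)-(\tr(wa)-wa)$. Induction on the length of $w$ shows that $\tr w-\zeta_w$ is a combination of words times such $\chi$'s, each with two closed loops. We can therefore remove the traces from the value of $X$ at $x=\frac14$, one by one, using tensors $d\cdot Y$ with $t'\le\tau+1$. Lemma~\ref{lem:sft} then removes the rest of this value, using $t'\le1$.

The remainder is divisible by $1-4x$ and has at most $\tau+3$ traces. Apply the first identity of eq.~\eqref{eq:ddd} to an external gluon $a$, writing $d^{auv}=d^{zuv}\tr(za)$. This shows that $(1-4x)\hat b$ is of the form $d\cdot Y$, where $Y$ has one more trace than $b$. The remainder is therefore available.

For $m=0$, an internal gluon takes the place of the external one. The vectors in one sector that vanish in $SU(1)$ are generated over $R$ by $(1-x)\hat b$ and $K_{ii'}\hat b$. Indeed, at $N=1$ the latter give all differences of permutations related by a transposition. Both generators are contractions $\delta^{uv}Y_{uv}$ of tensors without traces. By the $SU(1)$ identities, we can thus cancel the first sector of $X$ with vectors $\delta^{uv}\widetilde Y_{uv}$.

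We proceed as before, and reach a remainder $(1-4x)Z$ in which $Z$ still vanishes in $SU(1)$. So $Z$ is a combination of contractions $\delta^{uv}Y_{uv}$, and eq.~\eqref{eq:ddd} applies to the contracted gluon. This proves Theorem~\ref{thm:main}(iii).

\section{Conclusions and Outlook}

The identities observed in two-loop five-parton scattering state that, for two colors, a quark cannot be distinguished from an antiquark. They persist at every loop order and multiplicity. In the ranges of Theorem~\ref{thm:main}, color algebra imposes nothing further except the Furry identities and, in the absence of gluons, the vanishing at $N_c=1$.

Table~\ref{tab:five} gives the resulting counts for five partons. At two loops and orders $N_f^0$ and $N_f^1$ they agree with the numerical findings of \cite{DIS}, namely three identities in the four-quark channel and none in the two-quark channel. The $N_f^2$ terms have $\ell=0$ and obey the additional relations of that order.

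\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Process & Order & Partial amplitudes & Independent\\
\midrule
$q\bar q+3g$ & $f=0$ & $11\ell+6$ & $11\ell+6$\\
 & $f\ge1$, $\ell=0$ & $11$ & $7$\\
 & $f\ge1$, $\ell\ge1$ & $11\ell+11$ & $11\ell+11$\\
\midrule
$q\bar qQ\bar Q+g$ & $\ell=0$ & $8$ & $3$\\
 & $f=0$, $\ell=1$ & $16$ & $11$\\
 & otherwise & $8\ell+8$ & $8\ell+5$\\
\bottomrule
\end{tabular}
\caption{Five-parton partial amplitudes modulo charge conjugation, and the number left independent by color algebra, at order $N_f^f$ and $L=\ell+f$ loops.}
\label{tab:five}
\end{table}

The results apply directly to future two-loop computations with more legs. At order $N_f^0$, amplitudes with one quark pair obey no color identity at any multiplicity or loop order. For two quark pairs and two gluons there are $80$ two-loop partial amplitudes at order $N_f^0$. By eq.~\eqref{eq:inv} they obey exactly $I_{2,2}=6$ identities, which can serve as checks on subleading-color results.

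The bound $\ell\ge2$ in Theorem~\ref{thm:main}(ii) cannot be lowered, because of eq.~\eqref{eq:lambda}. We have not optimized the bound $6k+4$. Outside the ranges of the two theorems our identities remain valid, but we do not claim that they are complete. Determining the extra relations at low $\ell$, starting with two-loop six-quark scattering, is the natural next step. Relations that depend on the kinematics or on particular helicities are not addressed by our arguments.

\end{document}
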